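\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newcommand{\HH}{\mathcal{H}}
\newcommand{\WW}{\mathcal{W}}
\newcommand{\ZZ}{\mathcal{Z}}
\newcommand{\Ndb}{\mathbb{N}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\norm}[1]{\Vert#1\Vert}
\newcommand{\bignorm}[1]{\bigl\Vert#1\bigr\Vert}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Triple operator integrals with values in the trace class]
{Triple operator integrals with values in the trace class: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Let $A,B,C$ be normal operators on a separable Hilbert space. Coine, Le~Merdy
and Sukochev proved that the triple operator integral mapping
$\Gamma^{A,B,C}(\phi)$ sends $S^2\times S^2$ into $S^1$ exactly when
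$\phi(r,s,t)=\langle a(r,s),b(s,t)\rangle$ for some bounded measurable Hilbert
space valued functions $a$ and $b$, and that its norm is then the infimum of
$\norm{a}_\infty\norm{b}_\infty$. We give a short and elementary proof of this
theorem, including the norm formula. The functions $a$ and $b$ are read off from
a polar decomposition, after $\phi$ has been multiplied by a maximal pair of
weights. The classical description of Schur multipliers is not used, and comes
out as a special case.
\end{abstract}

\maketitle

\section{Introduction}

Let $\HH$ be a separable Hilbert space, with trace class $S^1(\HH)$ and
Hilbert--Schmidt class $S^2(\HH)$. Given normal operators $A,B$ on $\HH$, the
Birman--Solomyak theory \cite{BS} attaches to each bounded Borel function $\psi$
on $\sigma(A)\times\sigma(B)$ a double operator integral mapping on $S^2(\HH)$.
Peller \cite{Peller} proved that this mapping preserves $S^1(\HH)$ precisely when
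$\psi(r,t)=\langle a(r),b(t)\rangle$ almost everywhere, with $a$ and $b$ bounded
measurable functions valued in a Hilbert space. For matrices this is the
description of Schur multipliers which goes back to Grothendieck, see
\cite[Theorem 5.1]{Pisier}.

Now take three normal operators $A,B,C$, with scalar-valued spectral measures
$\lambda_A,\lambda_B,\lambda_C$. Each
$\phi\in L^\infty(\lambda_A\times\lambda_B\times\lambda_C)$ defines a bounded
bilinear map
$$
\Gamma^{A,B,C}(\phi)\colon S^2(\HH)\times S^2(\HH)\longrightarrow S^2(\HH),
$$
see \cite{Pavlov,CLS} and Subsection \ref{Operators} below. The main theorem of
Coine, Le~Merdy and Sukochev \cite{CLS}, which extends a result on matrices from
\cite{CLPST}, says that this map is bounded into $S^1(\HH)$ if and only if
\begin{equation}\label{Factor}
\phi(r,s,t)=\langle a(r,s),b(s,t)\rangle\qquad\text{for a.e. }(r,s,t),
\end{equation}
for some bounded measurable $a,b$ valued in a separable Hilbert space. Moreover
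its norm is then the infimum of $\norm{a}_\infty\norm{b}_\infty$. Our aim is to
give a simpler proof of this statement, which is Theorem \ref{main} below.

The difficulty lies in producing $a$ and $b$. In \cite{CLS}, the description of
measurable Schur multipliers \cite{Peller,Spronk} is applied to the sections
$\phi(\cdot,s,\cdot)$. The resulting factorizations must then be made measurable
in $s$. This is done through a factorization theorem for $w^*$-measurable
functions valued in $\Gamma_2(E,F^*)$, whose proof is a Hahn--Banach argument for
modules over $L^\infty$. Le~Merdy, Todorov and Turowska \cite{LTT} later obtained
a noncommutative counterpart of the theorem, using weak$^*$ Haagerup tensor
products and a factorization theorem of Sinclair and Smith. In the linear case,
Aleksandrov and Peller \cite{AP} gave an elementary deduction of the isometric
statement from the matrix theorem, by averaging over partitions and passing to a
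weak$^*$ limit.

We construct $a$ and $b$ directly. Given positive weights $u(r,s)$ and $v(s,t)$,
regard $u\phi v$, for each fixed $s$, as the kernel of an operator $T(s)$. The
polar decomposition splits $T(s)$ into two Hilbert--Schmidt factors. Dividing
their kernels by $u$ and $v$ gives a factorization (\ref{Factor}), which is
measurable because it is canonical. The factors need not be bounded. However, let
$D$ exceed the norm of the bilinear map, and consider
$$
F(u,v)=2\int\norm{T(s)}_1\dd s-D\bigl(\norm{u}_2^2+\norm{v}_2^2\bigr).
$$
If $\norm{a}^2>D$ on a set of positive measure, then a small increase of $u$ on
part of that set increases $F$. The same holds for $b$ and $v$. So it is enough
to take a pair $(u,v)$ which is maximal, for the pointwise order, in a superlevel
set of $F$. Such a pair exists by monotone convergence. The construction involves
no separation argument, no weak compactness and no earlier factorization theorem.

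The ingredients have a history. Estimating a Schur multiplier by means of its
polar decomposition is an idea of Davis \cite{Davis} and Walter \cite{Walter};
see the account in \cite[Section 2]{Christensen}. For a finite matrix, it is well
known that the optimal factorization constant is the largest trace norm obtained
by weighting the rows and the columns with unit vectors, see e.g. \cite{LSS}.
Choosing a density by an extremal problem is a familiar device since Lewis
\cite{Lewis}. Using a maximal element where a maximizer may not exist is the
method of Bishop and Phelps \cite{BP} and of Ekeland \cite{Ekeland}. The passage
to kernels and the proof of the easy implication follow the lines of \cite{CLS}.
What we add is the choice of weights described above, which treats all values of
$s$ at once. We have not found it in the literature.

Sections \ref{prel} and \ref{triple} contain standard material and the
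definitions. Two lemmas on weighted kernels are proved in Section \ref{weights},
and the theorem follows in Section \ref{mainresult}. Section \ref{add}, which is
not needed for the theorem, discusses the linear case and shows that the infimum
is attained.

\bigskip
The following conventions are in force throughout. Measure spaces are nonzero and
separable, that is, $\sigma$-finite with a separable $L^2$-space. We write
$\dd r,\dd s,\dd t$ for integration on the first, second and third space of a
triple. Inner products are linear in the first variable, and $\chi_V$ is the
indicator function of a set $V$.

\section{Preliminaries}\label{prel}

\subsection{The spectral theorem}\label{spectral}

Let $A$ be a normal operator on $\HH$, bounded or not. A scalar-valued spectral
measure $\lambda_A$ is a finite positive Borel measure on $\sigma(A)$ with the
same null sets as the spectral measure of $A$. We use the spectral theorem in the
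following form \cite[Chapter 7]{BSbook}. There is a Borel function
$m_A\colon\sigma(A)\to\{1,2,\ldots,\infty\}$ such that, if
$$
\Sigma_A=\bigl\{(r,i)\in\sigma(A)\times\Ndb\,:\,1\leq i\leq m_A(r)\bigr\}
$$
carries the product of $\lambda_A$ and the counting measure, then some unitary
$\HH\to L^2(\Sigma_A)$ turns $f(A)$ into multiplication by $(r,i)\mapsto f(r)$,
for every $f\in L^\infty(\lambda_A)$. Note that $\Sigma_A$ contains
$\sigma(A)\times\{1\}$.

\subsection{Kernels and the trace norm}\label{kernels}

We identify $J\in L^2(\Omega\times\Omega')$ with the operator
$g\mapsto\int J(\cdot,t)g(t)\dd t$ from $L^2(\Omega')$ to $L^2(\Omega)$. This
identifies $L^2(\Omega\times\Omega')$ isometrically with the Hilbert--Schmidt
class. Since this Hilbert space is separable, a function valued in it is
measurable as soon as its matrix coefficients are. By Fubini's theorem, square
integrable functions valued in it are the same as square integrable kernels
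depending on one more variable.

Fix a countable set $\ZZ$ of finite rank contractions
$L^2(\Omega)\to L^2(\Omega')$ which is $\norm{\cdot}_2$-dense in the set of all
such contractions. The singular value decomposition gives
\begin{equation}\label{tracenorm}
\norm{T}_1=\sup_{Z\in\ZZ}\vert\tr(TZ)\vert
\end{equation}
for every Hilbert--Schmidt operator $T\colon L^2(\Omega')\to L^2(\Omega)$, with
the value $\infty$ if $T$ is not of trace class. In particular $\norm{\cdot}_1$
is lower semicontinuous on $S^2$.

\subsection{Maximal elements}

The next fact is an instance of the ordering principle of Br\'ezis and Browder
\cite{BB}.

\begin{lemma}\label{maximal}
Let $\WW$ be a nonempty, closed and bounded subset of $L^2(\Omega)$ consisting of
nonnegative functions. Then $\WW$ has a maximal element for the almost everywhere
order.
\end{lemma}

\begin{proof}
Choose inductively $w_1\leq w_2\leq\cdots$ in $\WW$ so that
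$$
\norm{w_{n+1}}_2\geq\sup\{\norm{w}_2\,:\,w\in\WW,\ w\geq w_n\}-1/n.
$$
By monotone convergence, $(w_n)$ has a limit $w_\infty$ in $L^2$, and
$w_\infty\in\WW$. If $w\in\WW$ and $w\geq w_\infty$, then
$\norm{w}_2\leq\norm{w_\infty}_2+1/n$ for all $n$. Hence $w=w_\infty$.
\end{proof}

\section{Triple operator integrals and kernels}\label{triple}

\subsection{The case of functions}\label{Functions}

Let $(\Omega_i,\mu_i)$, $i=1,2,3$, be measure spaces and let
$\phi\in L^\infty(\Omega_1\times\Omega_2\times\Omega_3)$, represented by an
everywhere bounded function. For $u\in L^2(\Omega_1\times\Omega_2)$ and
$v\in L^2(\Omega_2\times\Omega_3)$, let
$T_{u,v}(s)\colon L^2(\Omega_3)\to L^2(\Omega_1)$ be the operator with kernel
$$
(r,t)\longmapsto u(r,s)\,\phi(r,s,t)\,v(s,t).
$$
It is defined for a.e. $s$, depends measurably on $s$, and satisfies
$$
\norm{T_{u,v}(s)}_2\leq\norm{\phi}_\infty\norm{u(\cdot,s)}_2\norm{v(s,\cdot)}_2.
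$$
By the Cauchy--Schwarz inequality we may therefore set
$$
\Lambda(\phi)(u,v)=\int T_{u,v}(s)\dd s\ \in S^2,
$$
and $\norm{\Lambda(\phi)(u,v)}_2\leq\norm{\phi}_\infty\norm{u}_2\norm{v}_2$.
For $Z\in L^2(\Omega_3\times\Omega_1)$, the function $u(r,s)v(s,t)Z(t,r)$ is
integrable, again by Cauchy--Schwarz, and
\begin{equation}\label{pairing}
\tr\bigl(\Lambda(\phi)(u,v)Z\bigr)
=\iiint\phi(r,s,t)\,u(r,s)v(s,t)Z(t,r)\dd r\dd s\dd t.
\end{equation}
Thus $\Lambda(\phi)(u,v)$ has kernel $\int u(r,s)\phi(r,s,t)v(s,t)\dd s$.

\subsection{The case of operators}\label{Operators}

Let $A,B,C$ be normal operators on $\HH$. As in \cite{CLS}, $\Gamma^{A,B,C}$
denotes the $w^*$-continuous linear contraction from
$L^\infty(\lambda_A\times\lambda_B\times\lambda_C)$ into the space
$B_2(S^2(\HH)\times S^2(\HH),S^2(\HH))$ of bounded bilinear maps such that
\begin{equation}\label{Def}
\Gamma^{A,B,C}(f_1\otimes f_2\otimes f_3)(X,Y)=f_1(A)Xf_2(B)Yf_3(C).
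\end{equation}
Here $w^*$-continuity amounts to that of the functionals
$\phi\mapsto\tr(\Gamma^{A,B,C}(\phi)(X,Y)Z)$, for $X,Y,Z\in S^2(\HH)$. There is
at most one such map, because elementary tensors span a $w^*$-dense subspace.
The next lemma shows that it exists and computes it.

Using the three unitaries from Subsection \ref{spectral}, view $X$ as an operator
$L^2(\Sigma_B)\to L^2(\Sigma_A)$, view $Y$ as an operator
$L^2(\Sigma_C)\to L^2(\Sigma_B)$, and view $\Gamma^{A,B,C}(\phi)(X,Y)$ as an
operator $L^2(\Sigma_C)\to L^2(\Sigma_A)$. This does not affect their Schatten
norms. Define $\widehat{\phi}\in L^\infty(\Sigma_A\times\Sigma_B\times\Sigma_C)$
by
$$
\widehat{\phi}\bigl((r,i),(s,j),(t,k)\bigr)=\phi(r,s,t).
$$

\begin{lemma}\label{model}
With these identifications, $\Gamma^{A,B,C}(\phi)=\Lambda(\widehat{\phi})$ for
all $\phi\in L^\infty(\lambda_A\times\lambda_B\times\lambda_C)$.
\end{lemma}

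\begin{proof}
The map $\phi\mapsto\Lambda(\widehat{\phi})$ is a linear contraction, and it
satisfies (\ref{Def}) by the formula for its kernel. Summing over $i,j,k$ in
(\ref{pairing}) shows that $\phi\mapsto\tr(\Lambda(\widehat{\phi})(X,Y)Z)$ is
integration against an element of $L^1(\lambda_A\times\lambda_B\times\lambda_C)$.
Hence the map is $w^*$-continuous.
\end{proof}

\section{The trace norm of weighted kernels}\label{weights}

We return to the setting of Subsection \ref{Functions} and put
$$
N(u,v)=\int\norm{T_{u,v}(s)}_1\dd s.
$$
The integrand is measurable by (\ref{tracenorm}). We first show that a trace norm
estimate for $\Lambda(\phi)$ persists when the norm is moved inside the integral.

\begin{lemma}\label{local}
Suppose that $\norm{\Lambda(\phi)(u,v)}_1\leq M\norm{u}_2\norm{v}_2$ for all
$u,v$. Then $N(u,v)\leq M\norm{u}_2\norm{v}_2$ for all $u,v$, and $N$ is
continuous.
\end{lemma}

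\begin{proof}
For $f\in L^2(\Omega_1)$ and $g\in L^2(\Omega_3)$, let $R_{f,g}(s)$ be the
operator with kernel $f(r)\phi(r,s,t)g(t)$. Let $Z\in\ZZ$ and let
$V\subset\Omega_2$ have finite measure. The assumption, applied to
$u=f\otimes\chi_V$ and $v=\chi_V\otimes g$, gives
$$
\Bigl\vert\int_V\tr\bigl(R_{f,g}(s)Z\bigr)\dd s\Bigr\vert
\leq M\mu_2(V)\norm{f}_2\norm{g}_2.
$$
As $V$ is arbitrary,
$\vert\tr(R_{f,g}(s)Z)\vert\leq M\norm{f}_2\norm{g}_2$ for a.e. $s$. Both sides
are continuous in $(f,g)$, the $L^2$-spaces are separable and $\ZZ$ is countable.
Hence one exceptional null set serves for all $f,g,Z$. Outside this set,
(\ref{tracenorm}) yields $\norm{R_{f,g}(s)}_1\leq M\norm{f}_2\norm{g}_2$ for all
$f,g$. In particular,
$$
\norm{T_{u,v}(s)}_1\leq M\norm{u(\cdot,s)}_2\norm{v(s,\cdot)}_2
\qquad\text{for a.e. }s.
$$
Integration and the Cauchy--Schwarz inequality give the bound on $N$. Continuity
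follows, since
$\vert N(u,v)-N(u',v')\vert\leq N(u-u',v)+N(u',v-v')$.
\end{proof}

The second lemma factorizes $u\phi v$ and shows that the factors control the
growth of $N$ when a weight is increased.

\begin{lemma}\label{polar}
Suppose that $N(u,v)<\infty$ and let $H=L^2(\Omega_3)$. There exist
$x\in L^2(\Omega_1\times\Omega_2;H)$ and $y\in L^2(\Omega_2\times\Omega_3;H)$
such that
\begin{equation}\label{xy}
u(r,s)\phi(r,s,t)v(s,t)=\langle x(r,s),y(s,t)\rangle\qquad\text{a.e.},
\end{equation}
and such that, for all nonnegative $h\in L^\infty(\Omega_1\times\Omega_2)$ and
$k\in L^\infty(\Omega_2\times\Omega_3)$,
\begin{align}
N\bigl((1+h)u,v\bigr)&\geq N(u,v)+\iint h\,\norm{x}^2\dd r\dd s,\label{growu}\\
N\bigl(u,(1+k)v\bigr)&\geq N(u,v)+\iint k\,\norm{y}^2\dd s\dd t.\label{growv}
\end{align}
\end{lemma}

\begin{proof}
For a.e. $s$, the operator $T=T_{u,v}(s)$ is of trace class. Let $T=U\vert T\vert$
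be its polar decomposition, and set $Q=\vert T\vert^{1/2}$ and $P=UQ$. Then
$$
T=PQ,\qquad TU^*=PP^*,\qquad U^*T=Q^*Q,\qquad
\norm{P}_2^2=\norm{Q}_2^2=\norm{T}_1.
$$
For the operator norm, $Q=(T^*T)^{1/4}$ is a continuous function of $T$. So is
$P$, because $\norm{P-T(Q+\varepsilon)^{-1}}\leq\varepsilon$ for all
$\varepsilon>0$. Thus $P$ and $Q$ are measurable functions of $s$, and they are
square integrable with values in $S^2$ since $N(u,v)<\infty$. Write $p(r,s,w)$
and $q(w,s,t)$ for their kernels, where $w\in\Omega_3$, and put
$$
x(r,s)=p(r,s,\cdot),\qquad y(s,t)=\overline{q(\cdot,s,t)}.
$$
Then (\ref{xy}) is the identity $T=PQ$ written in terms of kernels.

Let $h_s$ and $k_s$ be the operators of multiplication by $h(\cdot,s)$ and
$k(s,\cdot)$. Since $U$ is a contraction,
\begin{align*}
\norm{(1+h_s)T}_1&\geq\tr\bigl((1+h_s)TU^*\bigr)=\tr\bigl((1+h_s)PP^*\bigr)\\
&=\norm{T}_1+\int h(r,s)\norm{x(r,s)}^2\dd r,\\
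\norm{T(1+k_s)}_1&\geq\tr\bigl(U^*T(1+k_s)\bigr)=\tr\bigl(Q^*Q(1+k_s)\bigr)\\
&=\norm{T}_1+\int k(s,t)\norm{y(s,t)}^2\dd t.
\end{align*}
Integrating in $s$, we get (\ref{growu}) and (\ref{growv}).
\end{proof}

\section{Boundedness from $S^2\times S^2$ into $S^1$}\label{mainresult}

We prove the characterization from \cite{CLS} for functions first. The version
for operators is an immediate consequence.

\begin{theorem}\label{main-functions}
For $\phi\in L^\infty(\Omega_1\times\Omega_2\times\Omega_3)$, the two conditions
below are equivalent.
\begin{enumerate}
\item[(i)] $\Lambda(\phi)$ is a bounded bilinear map from $S^2\times S^2$ into
$S^1$.
\item[(ii)] The factorization (\ref{Factor}) holds for some separable Hilbert
space $H$, some $a\in L^\infty(\Omega_1\times\Omega_2;H)$ and some
$b\in L^\infty(\Omega_2\times\Omega_3;H)$.
\end{enumerate}
When they hold, the norm $M$ of $\Lambda(\phi)\colon S^2\times S^2\to S^1$ is the
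infimum of $\norm{a}_\infty\norm{b}_\infty$ over all such factorizations.
\end{theorem}

\begin{proof}
\underline{(ii) $\Rightarrow$ (i)}: Take an orthonormal basis $(e_n)_{n\in I}$ of
$H$. The kernel of $\Lambda(\phi)(u,v)$ is
$$
\int\sum_{n\in I}u(r,s)\langle a(r,s),e_n\rangle\,
\langle e_n,b(s,t)\rangle v(s,t)\dd s.
$$
This exhibits $\Lambda(\phi)(u,v)$ as a product, through $L^2(\Omega_2\times I)$,
of the two operators with kernels $u(r,s)\langle a(r,s),e_n\rangle$ and
$\langle e_n,b(s,t)\rangle v(s,t)$. Their Hilbert--Schmidt norms are at most
$\norm{a}_\infty\norm{u}_2$ and $\norm{b}_\infty\norm{v}_2$. Hence (i) holds and
$M\leq\norm{a}_\infty\norm{b}_\infty$.

\smallskip\noindent
\underline{(i) $\Rightarrow$ (ii)}: Let $D>M$ and set
$$
F(u,v)=2N(u,v)-D\bigl(\norm{u}_2^2+\norm{v}_2^2\bigr).
$$
By Lemma \ref{local}, $F$ is continuous and
$F(u,v)\leq-(D-M)\bigl(\norm{u}_2^2+\norm{v}_2^2\bigr)$. Fix strictly positive
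functions $u_0\in L^2(\Omega_1\times\Omega_2)$ and
$v_0\in L^2(\Omega_2\times\Omega_3)$. Then
$$
\WW=\bigl\{(u,v)\,:\,u\geq u_0,\ v\geq v_0,\ F(u,v)\geq F(u_0,v_0)\bigr\}
$$
is nonempty, closed and bounded in the $L^2$-space of the disjoint union of
$\Omega_1\times\Omega_2$ and $\Omega_2\times\Omega_3$. By Lemma \ref{maximal}, it
has a maximal element $(u,v)$. Let $x,y$ be given by Lemma \ref{polar} for this
pair, and define
$$
a=x/u,\qquad b=y/v.
$$
By (\ref{xy}), these functions satisfy (\ref{Factor}).

To bound $a$, let $\delta>0$ and consider
$$
V=\bigl\{(r,s)\,:\,\norm{a(r,s)}^2>(1+\delta/2)D\bigr\},\qquad
u'=(1+\delta\chi_V)u.
$$
It follows from (\ref{growu}) that
\begin{align*}
F(u',v)-F(u,v)&\geq 2\delta\iint_V\norm{x}^2-D(2\delta+\delta^2)\iint_V u^2\\
&=2\delta\iint_V\bigl(\norm{a}^2-(1+\delta/2)D\bigr)u^2\ \geq\ 0.
\end{align*}
Thus $(u',v)\in\WW$. Maximality forces $u'=u$, so $V$ is a null set. As $\delta$
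is arbitrary, $\norm{a}_\infty^2\leq D$. The same argument, with (\ref{growv}) in
place of (\ref{growu}), gives $\norm{b}_\infty^2\leq D$. This proves (ii) with
$\norm{a}_\infty\norm{b}_\infty\leq D$. Since $D>M$ is arbitrary, the norm
formula follows as well.
\end{proof}

\begin{theorem}[Coine--Le~Merdy--Sukochev]\label{main}
Let $A,B,C$ be normal operators on a separable Hilbert space $\HH$. For
$\phi\in L^\infty(\lambda_A\times\lambda_B\times\lambda_C)$, the two conditions
below are equivalent.
\begin{enumerate}
\item[(i)] $\Gamma^{A,B,C}(\phi)$ is a bounded bilinear map from
$S^2(\HH)\times S^2(\HH)$ into $S^1(\HH)$.
\item[(ii)] The factorization (\ref{Factor}) holds for some separable Hilbert
space $H$, some $a\in L^\infty(\lambda_A\times\lambda_B;H)$ and some
$b\in L^\infty(\lambda_B\times\lambda_C;H)$.
\end{enumerate}
When they hold,
$$
\bignorm{\Gamma^{A,B,C}(\phi)\colon S^2(\HH)\times S^2(\HH)\to S^1(\HH)}
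=\inf\norm{a}_\infty\norm{b}_\infty,
$$
the infimum being taken over all such factorizations.
\end{theorem}

\begin{proof}
A factorization of $\phi$ gives one of $\widehat{\phi}$ which does not depend on
$i,j,k$. A factorization of $\widehat{\phi}$ gives one of $\phi$ by restriction
to $i=j=k=1$. Neither operation increases the norms of the factors. So the result
follows from Lemma \ref{model} and Theorem \ref{main-functions}, applied to
$\widehat{\phi}$.
\end{proof}

\section{Complements}\label{add}

\begin{remark}
In condition (i) of either theorem, it is enough that the map take its values in
$S^1$. Indeed it is bounded into $S^2$, so the closed graph theorem makes it
separately continuous into $S^1$, and the uniform boundedness principle makes it
bounded.
\end{remark}

\begin{remark}
Let $\Omega_2$ be a single point. Condition (i) of Theorem \ref{main-functions}
then says that multiplication of kernels by $\phi$ is bounded, for the trace
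norm, on rank one operators, or equivalently on all of $S^1$. We obtain the
isometric description of measurable Schur multipliers \cite{Peller,Spronk,AP},
and of matrix Schur multipliers in particular. In this case Lemma \ref{local} is
trivial and no measurability question arises in Lemma \ref{polar}.

On the other hand, our method is specific to kernels. It does not reprove the
factorization theorem of \cite[Section 5]{CLS} for general Banach spaces $E,F$,
which is of interest in itself.
\end{remark}

Although the theorem of \cite{CLS} is stated with an infimum, the proof given
there produces an optimal pair $(a,b)$. For completeness we recover this too, by
a routine compactness argument on Gram kernels.

\begin{proposition}
The infimum in Theorems \ref{main-functions} and \ref{main} is attained.
\end{proposition}

\begin{proof}
Let $M$ be the infimum. Factorizations depend only on the null sets of the
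measures, so we may suppose that the measures are finite. Let $(\Omega,\mu)$ be
the disjoint union of $\Omega_1$ and $\Omega_3$. Choose factorizations
$(a_n,b_n)$ of $\phi$, scaled so that
$\norm{a_n}_\infty^2,\norm{b_n}_\infty^2\leq M+1/n$. Put $c_n(z,s)=a_n(z,s)$ for
$z\in\Omega_1$ and $c_n(z,s)=b_n(s,z)$ for $z\in\Omega_3$, and let
$$
G_n(z,s,z')=\langle c_n(z,s),c_n(z',s)\rangle.
$$
For a.e. $s$, this is the kernel of a positive operator $G_n(s)$ on $L^2(\Omega)$
which satisfies $\tr(\chi_VG_n(s)\chi_V)\leq(M+1/n)\mu(V)$ for all measurable
$V\subset\Omega$.

The sequence $(G_n)$ is bounded in the Hilbert space $L^2(\Omega_2;S^2)$. By weak
compactness and Mazur's lemma, some sequence of convex combinations of its tails
converges to a limit $G$, in norm and for a.e. $s$. The kernel of $G$ equals
$\phi$ on $\Omega_1\times\Omega_2\times\Omega_3$. Moreover, for a.e. $s$, the
operator $G(s)$ is positive and, by lower semicontinuity of the trace norm,
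$\tr(\chi_VG(s)\chi_V)\leq M\mu(V)$ for all $V$.

As in Lemma \ref{polar}, $G(s)^{1/2}$ has a square integrable kernel $g(z,s,w)$.
Set $c(z,s)=g(z,s,\cdot)\in L^2(\Omega)$. Then
$G(z,s,z')=\langle c(z,s),c(z',s)\rangle$ a.e., and
$$
\int_V\norm{c(z,s)}^2\dd\mu(z)=\tr\bigl(\chi_VG(s)\chi_V\bigr)\leq M\mu(V).
$$
Hence $\norm{c}_\infty^2\leq M$, and $a(r,s)=c(r,s)$, $b(s,t)=c(t,s)$ is an
optimal factorization.
\end{proof}

\end{document}
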